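\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Whittaker model of the universal unramified module]{An elementary proof that the universal unramified module for $GL(n)$ embeds in its Whittaker space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
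Let $F$ be a nonarchimedean local field of residue characteristic $p$, and let $\cZ$ be the spherical Hecke algebra of $GL_n(F)$ over a $\ZZ[1/p,\mu_{p^\infty}]$-algebra. Moss's theorem states that, for $p$-adic $F$ and Noetherian $\ell$-adic coefficients, the universal unramified module attached to a character of $\cZ$ embeds in the space of Whittaker functions. We give a short proof based on Fourier analysis on the mirabolic subgroup, a character sum over a finite flag variety, and an identity for symmetric polynomials. It does not use the Bernstein center, second adjointness, or Iwahori--Hecke algebras. It applies to any $F$ and to coefficients in any $\cZ$-module, so the flatness of the universal module follows at once.
\end{abstract}

\maketitle

\section{The universal unramified module and its Whittaker model}

\subsection{Main results}
Let $F$ be a nonarchimedean local field, with ring of integers $\cO$, uniformizer $\varpi$, and residue field $\FF_q$ of characteristic $p$. Put $G:=GL_n(F)$ and $K:=GL_n(\cO)$, and let $U$ be the group of upper unitriangular matrices. Our base ring $A$ is any commutative algebra over $\ZZ[1/p,\mu_{p^\infty}]$. The main example is the ring of Witt vectors $W(k)$ of an algebraically closed field $k$ of characteristic $\ell\neq p$. Choose a character $\psi:F\to\mu_{p^\infty}$ that is trivial on $\cO$ and nontrivial on $\varpi^{-1}\cO$, and set $\psi(u):=\psi(\sum_i u_{i,i+1})$ for $u\in U$.

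Write $\cM:=A[G/K]$, and let $[g]\in\cM$ be the basis vector $gK$. The spherical Hecke algebra is $\cZ:=\End_{A[G]}(\cM)$. To a ring homomorphism $\lambda:\cZ\to R$ one attaches the \emph{universal unramified module}
$$\cM_{\lambda,R}:=\cM\otimes_{\cZ,\lambda}R.$$
For a $\cZ$-module $E$, let $\Ind_U^G\psi_E$ be the space of functions $W:G\to E$ that are right invariant under some open subgroup and satisfy $W(ug)=\psi(u)W(g)$ for $u\in U$. By Shintani's formula, $\Ind_U^G\psi_R$ contains a unique $K$-fixed eigenvector $W^0_\lambda$ with Hecke character $\lambda$ and $W_\lambda^0(1)=1$. Sending $[1]\otimes1$ to $W_\lambda^0$ defines an $R[G]$-linear map $\Lambda_R:\cM_{\lambda,R}\to\Ind_U^G\psi_R$.

\begin{thm}[{Moss, \cite[Theorem 7.1]{moss}}]\label{moss:thm}
If $F$ is a finite extension of $\QQ_p$, $A=W(k)$, and $R$ is Noetherian, then $\Lambda_R$ is injective.
\end{thm}

The purpose of this note is to give an elementary proof, which also removes the three hypotheses. In Section~\ref{coinv:section} we construct the $\cZ$-linear Whittaker functional $\phi:\cM\to\cZ$ with $\phi([1])=1$. For every $\cZ$-module $E$ it yields a map
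$$\Lambda_E:\cM\otimes_{\cZ}E\to\Ind_U^G\psi_E,\qquad \Lambda_E(v)(g):=(\phi\otimes\mathrm{id})(gv),$$
which is the map above when $E=R$.

\begin{thm}\label{main:thm}
For all $F$ and $A$, and every $\cZ$-module $E$, the map $\Lambda_E$ is injective.
\end{thm}

\subsection{Earlier work and the method of proof}
For $n=2$ and $R=k$, Theorem~\ref{moss:thm} can be read off from Serre's work \cite{serre}. The module $\cM_{\lambda,k}$ was studied by Lazarus \cite{lazarus}, by Bella\"iche and Otwinowska \cite{bo} for $n=3$, and by Clozel, Harris, and Taylor \cite[\S5.1]{cht}, who proposed the statement of the theorem over $k$.

For general $n$, the only earlier proof we know is that of \cite{moss}. It is an induction through Jacquet modules. It relies on Helm's integral Bernstein center \cite{helm_center}, Dat's second adjointness theorem \cite{dat}, extensions to rings of results of Bernstein--Zelevinsky \cite{bz} and Bushnell--Henniart \cite{bh}, and the Bernstein presentation of the Iwahori--Hecke algebra. We keep the idea of detecting the kernel in Jacquet modules, but use none of these tools and no result of \cite{moss}. Apart from the Iwasawa, Cartan, and Bruhat decompositions and the self-duality of $F$, we quote only the classical generators of $\cZ$ and basic properties of Schur polynomials.

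Let $V$ be the kernel of $\Lambda_E$. Each standard Levi subgroup $L$ determines a possibly degenerate character $\psi_L$ of $U$, and the $\psi_L$-coinvariants of $V$ form a subgroup $J$ of $\cZ_L\otimes_{\cZ}E$, where $\cZ_L$ is the spherical Hecke algebra of $L$. The proof has three steps.
\begin{enumerate}
\item It suffices to show that $J=0$ for every $L$ (Section~\ref{mirabolic:section}).
\item $J$ is a $\cZ_L$-submodule (Section~\ref{hecke:section}).
\item Far out in the center of $L$, a Whittaker function is given by applying the symmetrization map $\cZ_L\to\cZ$ to a $\psi_L$-coinvariant. Symmetrization defines a perfect pairing, and so (2) forces $J=0$ (Section~\ref{symm:section}).
\end{enumerate}
The ingredients of (1) and (3) are classical, and we indicate their sources as they appear. The main point is (2), which we prove by computing $n$ values of a single Whittaker function.

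\subsection{Consequences}
Allowing arbitrary modules $E$ makes a separate proof of flatness unnecessary. The next statement contains \cite[Theorem 4.2]{moss}.

\begin{cor}\label{flat:cor}
$\cM$ is flat over $\cZ$. Hence $\cM_{\lambda,R}$ is flat over $R$ for every $\lambda$.
\end{cor}
\begin{proof}
If $E\subset E'$, then the composite of $\cM\otimes_{\cZ}E\to\cM\otimes_{\cZ}E'$ with $\Lambda_{E'}$ is $\Lambda_E$ followed by an inclusion, and is therefore injective.
\end{proof}

From flatness and Theorem~\ref{moss:thm}, Moss deduces Lazarus's conjecture on the Jordan--H\"older constituents of $\cM_{\lambda,k}$, and reduces the Ihara conjecture of \cite{cht} to a genericity statement \cite[\S4, \S9]{moss}. We do not repeat those deductions.

\section{Whittaker coinvariants of the universal module}\label{coinv:section}

\subsection{Notation}
All representations are smooth. Characters take values in $\mu_{p^\infty}$ and act through $A$. If $1\neq\zeta\in\mu_{p^\infty}$, then $1-\zeta$ divides $p$, so it is a unit in $A$.

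Let $\theta$ be a smooth character of a closed subgroup $H\subset U$, and let $V$ be an $A[H]$-module. We write $V_{H,\theta}$ for the quotient of $V$ by the span of the vectors $uv-\theta(u)v$. The group $H$ is an increasing union of open pro-$p$ subgroups $C$. Let $\Av_{C,\theta}v$ be the average of $\theta(c)^{-1}cv$ over $c\in C$. The operator $\Av_{C,\theta}$ kills $cv-\theta(c)v$ for $c\in C$, and $v-\Av_{C,\theta}v$ is a sum of such vectors. Therefore
\begin{equation}\label{average:eqn}
v\text{ maps to }0\text{ in }V_{H,\theta}\iff \Av_{C,\theta}v=0\text{ for all large }C.
\end{equation}
In particular the functor $V\mapsto V_{H,\theta}$ is exact.

For $\mu\in\ZZ^n$ put $\varpi^\mu:=\diag(\varpi^{\mu_1},\dots,\varpi^{\mu_n})$, and call $\mu$ \emph{dominant} if it is weakly decreasing. Let $\rho:=(n-1,\dots,1,0)$ and $\omega_j:=(1,\dots,1,0,\dots,0)$, with $j$ ones, and let $\langle\ ,\ \rangle$ be the dot product.

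A standard Levi subgroup $L=G_1\times\dots\times G_r$ corresponds to a division of $\{1,\dots,n\}$ into intervals, called blocks. The extreme cases are $G$ and the diagonal torus $T$. Let $W_L\subset S_n$ be the group preserving each block. We say $\mu$ is \emph{$L$-dominant} if it is weakly decreasing on each block. For $u\in U$ put $\psi_L(u):=\psi(\sum u_{i,i+1})$, the sum being over those $i$ for which $i$ and $i+1$ lie in the same block.

\subsection{Hecke algebras}
Let $T^{(j)}\in\cZ$ be the operator $[g]\mapsto\sum[gx]$, where $x$ runs over $K\varpi^{\omega_j}K/K$, and put $e_j:=q^{j(j-1)/2}T^{(j)}$. We use the classical fact that $\cZ$ is the polynomial ring on $T^{(1)},\dots,T^{(n)}$ with $T^{(n)}$ inverted. This is true already over $\ZZ$ \cite[II.2, V.2]{mac}.

The set $K\varpi^{\omega_j}K/K$ is a Grassmannian over $\FF_q$. Its Schubert cells are the orbits $(U\cap K)\varpi^\epsilon K/K$, where $\epsilon\in\{0,1\}^n$ has $j$ ones. The cell of $\epsilon$ has dimension $\#\{a<b:\epsilon_a>\epsilon_b\}=\langle\rho,\epsilon\rangle-j(j-1)/2$. Thus
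\begin{equation}\label{hecke:eqn}
e_j[g]=\sum_{\epsilon}q^{\langle\rho,\epsilon\rangle}\int_{U\cap K}[gu\varpi^\epsilon]\,du,
\end{equation}
where $du$ has total mass $1$.

Put $\cM_L:=A[L/L\cap K]=\bigotimes_i\cM_{G_i}$ and $\cZ_L:=\End_{A[L]}(\cM_L)=\bigotimes_i\cZ_{G_i}$. Let $N_L$ be the unipotent radical of $LU$. The Iwasawa decomposition gives $N_L\backslash G/K=L/(L\cap K)$, hence an $L$-equivariant map $\pr_L:\cM\to\cM_L$ identifying $\cM_L$ with the $N_L$-coinvariants of $\cM$. Endomorphisms descend to coinvariants. We obtain ring homomorphisms $\cZ\to\cZ_L\to\cZ_T$, whose composite does not depend on $L$, and $\pr_L$ is $\cZ$-linear by construction.

Write $\cZ_T=A[X_1^{\pm1},\dots,X_n^{\pm1}]$, where $X^\mu$ is $q^{\langle\rho,\mu\rangle}$ times translation by $\varpi^\mu$. By \eqref{hecke:eqn}, $e_j$ maps to the $j$th elementary symmetric polynomial. This identifies $\cZ$ with $\cZ_T^{S_n}$. On a given block, the $X_a$ differ from the variables attached to $G_i$ by a common power of $q$, so in the same way $\cZ_L=\cZ_T^{W_L}$.

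For dominant $\mu$, the Schur polynomials
$$S_\mu:=\det(X_b^{\mu_a+\rho_a})_{a,b}\Big/\prod_{a<b}(X_a-X_b)$$
form an $A$-basis of $\cZ$, and Pieri's rule says that $e_jS_\mu=\sum_\epsilon S_{\mu+\epsilon}$, with $\epsilon$ as above and non-dominant terms omitted \cite[I.3, I.5]{mac}. For $L$-dominant $\mu$, let $S^L_\mu\in\cZ_L$ be the product of the Schur polynomials of the blocks.

\subsection{Shintani's formula}
The following is the computation of \cite{shintani}, phrased in terms of coinvariants.

\begin{lemma}\label{shintani:lemma}
There is a $\cZ$-linear map $\phi_L:\cM\to\cZ_L$, inducing an isomorphism $\cM_{U,\psi_L}\cong\cZ_L$, such that for $u\in U$,
$$\phi_L([u\varpi^\mu])=\begin{cases}\psi_L(u)\,q^{-\langle\rho,\mu\rangle}S^L_\mu&\text{if $\mu$ is $L$-dominant,}\\0&\text{otherwise.}\end{cases}$$
\end{lemma}
\begin{proof}
First let $L=G$. The vectors $[\varpi^\mu]$ represent the $U$-orbits on $G/K$, and $\psi$ is trivial on the stabilizer $U\cap\varpi^\mu K\varpi^{-\mu}$ exactly when $\mu$ is dominant. Hence the class $m_\mu$ of $q^{\langle\rho,\mu\rangle}[\varpi^\mu]$ in $\cM_{U,\psi}$ vanishes for non-dominant $\mu$, and the other $m_\mu$ form an $A$-basis. For dominant $\mu$, the character $\psi$ is trivial on $\varpi^\mu(U\cap K)\varpi^{-\mu}$, so \eqref{hecke:eqn} gives $e_jm_\mu=\sum_\epsilon m_{\mu+\epsilon}$. By Pieri's rule, $m_\mu\mapsto S_\mu$ is an isomorphism of $\cZ$-modules.

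In general, let $\phi_{G_i}:\cM_{G_i}\to\cZ_{G_i}$ be the map just constructed, for the group $G_i$. Since $U=N_L\rtimes(U\cap L)$, the map
\begin{equation}\label{levi:eqn}
\phi_L:=(\phi_{G_1}\otimes\dots\otimes\phi_{G_r})\circ\pr_L
\end{equation}
induces the required isomorphism. The formula follows block by block: as $S_\mu$ is homogeneous, the element $q^{-\langle\rho,\mu\rangle}S_\mu$ is unchanged if a constant is added to all entries of $\rho$ and the variables are rescaled accordingly.
\end{proof}

We write $\phi$ for $\phi_G$. Given a $\cZ$-module $E$, put $E_L:=\cZ_L\otimes_{\cZ}E$, and keep the name $\phi_L$ for the induced map $\cM\otimes_{\cZ}E\to E_L$. Coinvariants commute with tensor products and are exact. So for every subrepresentation $V\subset\cM\otimes_{\cZ}E$,
\begin{equation}\label{coinv:eqn}
(\cM\otimes_{\cZ}E)_{U,\psi_L}\cong E_L,\qquad V_{U,\psi_L}\cong\phi_L(V).
\end{equation}
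For $E=R$, the function $g\mapsto\lambda(\phi([g]))$ is a $K$-fixed eigenvector with character $\lambda$ and value $1$ at the identity, so it is $W_\lambda^0$. Thus the two definitions of $\Lambda_R$ agree.

\section{Representations of the mirabolic subgroup}\label{mirabolic:section}

Let $P_n\subset G$ be the group of matrices with last row $(0,\dots,0,1)$. Then $P_n=GL_{n-1}(F)\ltimes N$, where $N=F^{n-1}$ is a space of column vectors. Every smooth character of $N$ has the form $x\mapsto\psi(\xi x)$ for a row vector $\xi$, and we write $V_{N,\xi}$ for the corresponding coinvariants.

Let $I_1\subset K$ be the group of matrices that are upper unitriangular modulo $\varpi$. The formula
$$\chi(g):=\psi\Big(\varpi^{-1}\sum_i g_{i,i+1}\Big)$$
defines a character of $I_1$ and also a character of $U$. For $u\in U$ we have $\chi(u)=\psi(\varpi^{-\rho}u\varpi^\rho)$.

The next proposition is proved by the method of \cite[\S3]{bz}. Part (1) is the existence of degenerate Whittaker models \cite[\S8.3]{zel}. Part (2) is familiar from the theory of Whittaker functions of depth zero cuspidal representations (cf.\ \cite{ps}).

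\begin{prop}\label{mirabolic:prop}
Let $V$ be an $A[P_n]$-module and let $0\neq v\in V$.
\begin{enumerate}
\item $V_{U,\psi_L}\neq0$ for some standard Levi subgroup $L$.
\item If $gv=\chi(g)v$ for all $g\in P_n\cap I_1$, then $\varpi^{-\rho}v$ has nonzero image in $V_{U,\psi}$.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial.

Exhaust $N$ by lattices $C_0\subset C_1\subset\cdots$, with $C_0$ fixing $v$, and let $\theta_0$ be the trivial character of $C_0$. For a character $\theta$ of $C_i$, the operator $\Av_{C_i,\theta}$ is the sum of the $\Av_{C_{i+1},\theta'}$ over the extensions $\theta'$ of $\theta$. We can therefore choose successive extensions $\theta_i$ of $\theta_0$ with $\Av_{C_i,\theta_i}v\neq0$. They define a character of $N$. By \eqref{average:eqn}, we have found $\xi$ such that $v$ has nonzero image in $V_{N,\xi}$.

Each $g\in GL_{n-1}(F)$ induces an isomorphism $V_{N,\xi}\cong V_{N,\xi g^{-1}}$. In particular, if $\xi=(0,\dots,0,c)$, then $V_{N,\xi}$ is a $P_{n-1}$-module.

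(1) After moving $\xi$ by some $g$, we have $V_{N,\xi}\neq0$ with $\xi=0$ or $\xi=(0,\dots,0,1)$. Apply the induction hypothesis to this $P_{n-1}$-module.

(2) It is equivalent to show that $v$ has nonzero image in $V_{U,\chi}$. Put $\xi_0:=(0,\dots,0,\varpi^{-1})$. The lattice $\cO^{n-1}\subset N$ acts on $v$ by $x\mapsto\psi(\xi_0x)$ and on $V_{N,\xi}$ by $x\mapsto\psi(\xi x)$. These characters must agree, so $\xi-\xi_0$ has integral entries. Let $g\in GL_{n-1}(F)$ be the identity matrix with its last row replaced by $\varpi\xi$. Then $\xi g^{-1}=\xi_0$, and $g\equiv1\pmod\varpi$, so $gv=v$. Hence $v$ has nonzero image in $V_{N,\xi_0}$. This image satisfies the hypothesis of (2) for $P_{n-1}$, and we conclude by induction.
\end{proof}

\section{Hecke operators and subrepresentations}\label{hecke:section}

The goal of this section is Proposition~\ref{stable:prop}. Over $\mathbb{C}$ it would follow from the fact that the Bernstein center maps onto $\cZ$ and preserves every subrepresentation. We replace the center by one explicit vector $h$, whose Whittaker function takes the generators $e_j$ among its values, up to units. The vector $h$ is a Gelfand--Graev vector for the Steinberg representation of $GL_n(\FF_q)$. For an analogous appearance of exterior power traces among the values of Bessel functions of finite groups, see \cite{zelingher}.

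\subsection{A sum over the finite flag variety}
Let $\bar G:=GL_n(\FF_q)$, let $\bar U$ be its upper unitriangular subgroup, and let $\bar B$ be its \emph{lower} triangular subgroup. We view $\chi$ as a character of $\bar U$. Define $f:\bar G/\bar B\to A$ by $f(u\bar B):=\chi(u)^{-1}$ for $u\in\bar U$, and $f:=0$ outside $\bar U\bar B$. Then $f(ug)=\chi(u)^{-1}f(g)$ for all $u\in \bar U$ and $g\in\bar G$. For $0\leq j\leq n-1$ put
$$\gamma_j:=\begin{pmatrix}0&1_{n-j}\\1_j&0\end{pmatrix},\qquad \chi_j(u):=\psi\Big(\varpi^{-1}\sum_{i\neq j}u_{i,i+1}\Big).$$

\begin{lemma}\label{sum:lemma}
The sum $\sum_{u\in\bar U}\chi_j(u)f(\gamma_ju)$ is, up to sign, a power of $q$.
\end{lemma}
\begin{proof}
For $w\in S_n$ let $\sigma(w)$ be the sum of $f$ over the cell $\bar Bw\bar B/\bar B$. We first show that $\sigma(w)=\sgn(w)$. Let $s$ be a simple reflection, let $Q:=\bar B\cup\bar Bs\bar B$, and put $f_s(g):=\sum_{x\in Q/\bar B}f(gx)$. This function is right $Q$-invariant and transforms by $\chi^{-1}$ under $\bar U$ on the left. For each $w$, the group $wQw^{-1}$ contains a simple root subgroup of $\bar U$: if $w\neq1$ then $w\bar Bw^{-1}$ already contains one, and if $w=1$ we take that of $s$. As $\chi$ is nontrivial on this subgroup, $f_s(w)=0$. Since $\bar G=\bigcup_w\bar Uw\bar B$, we get $f_s=0$. Now $\bar Bw\bar B\sqcup\bar Bws\bar B=\bar BwQ$ is a union of cosets of $Q$, so $\sigma(w)+\sigma(ws)=0$. Together with $\sigma(1)=1$, this proves the claim.

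Write $u\in\bar U$ in blocks of sizes $j$ and $n-j$. Then
$$u=\begin{pmatrix}u_1&0\\0&u_2\end{pmatrix}\begin{pmatrix}1&Y\\0&1\end{pmatrix},\qquad
\gamma_ju=\begin{pmatrix}u_2&0\\0&u_1\end{pmatrix}\begin{pmatrix}1&0\\Y&1\end{pmatrix}\gamma_j,$$
and $\chi_j(u)=\chi(\diag(u_2,u_1))$. So the summand equals $f\big(\left(\begin{smallmatrix}1&0\\Y&1\end{smallmatrix}\right)\gamma_j\big)$. As $Y$ varies, the argument runs once through $\bar B\gamma_j\bar B/\bar B$. The sum is therefore $\sigma(\gamma_j)=\pm1$ times the number of pairs $(u_1,u_2)$.
\end{proof}

\subsection{A test vector}
The stabilizer of $[\varpi^\rho]$ in $K$ is $K_\rho:=K\cap\varpi^\rho K\varpi^{-\rho}$, and its reduction modulo $\varpi$ lies in $\bar B$. Denoting reduction by a bar, we may define
$$h:=\sum_{x\in K/K_\rho}f(\bar x)\,[x\varpi^\rho]\in\cM.$$
Then $gh=\chi(g)h$ for $g\in I_1$. Put $t_j:=\varpi^{\omega_j-\rho}$ and $e_0:=1$.

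\begin{lemma}\label{values:lemma}
For $0\leq j\leq n-1$, we have $\phi(t_j\gamma_j^{-1}h)\in A^\times e_j$. In particular $\phi(\varpi^{-\rho}h)\in A^\times$.
\end{lemma}
\begin{proof}
Let $x\in K$, and write $[x\varpi^\rho]=[u\varpi^\mu]$ with $u\in U$. Suppose $\phi([t_jx\varpi^\rho])\neq0$. We claim that $\mu=\rho$ and $u\in K$.

Since $u\varpi^\mu\in K\varpi^\rho K$, the triangular matrices $u\varpi^\mu$ and $\varpi^{n-1}(u\varpi^\mu)^{-1}$ are integral. Hence $0\leq\mu_i\leq n-1$, and determinants give $\sum\mu_i=\sum\rho_i$. So $\kappa:=\mu+\omega_j-\rho$ satisfies $\kappa_1\leq1$, $\kappa_n\geq0$, and $\sum\kappa_i=j$. By Lemma~\ref{shintani:lemma} it is dominant. This forces $\kappa=\omega_j$, that is, $\mu=\rho$.

Next, $u\varpi^\rho\in K\varpi^\rho K$ implies $u\in K$, by induction on $n$. Indeed, the last column of $u$ is that of $u\varpi^\rho$, so it is integral, and $u\in(U\cap K)\diag(u',1)$ with $u'$ unitriangular of size $n-1$. Comparing elementary divisors shows that $u'$ satisfies the same hypothesis in $GL_{n-1}(F)$. This proves the claim.

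For $u\in U\cap K$ we have $\psi(t_jut_j^{-1})=\chi_j(u)$, and $S_{\omega_j}=e_j$. So Lemma~\ref{shintani:lemma} gives $\phi([t_ju\varpi^\rho])=q^{-\langle\rho,\omega_j\rangle}\chi_j(u)e_j$. Therefore
\begin{align*}
\phi(t_j\gamma_j^{-1}h)&=\sum_{x\in K/K_\rho}f(\gamma_j\bar x)\,\phi([t_jx\varpi^\rho])\\
&=q^{-\langle\rho,\omega_j\rangle}e_j\sum_{u\in(U\cap K)/(U\cap K_\rho)}\chi_j(u)f(\gamma_j\bar u).
\end{align*}
The last sum is a power of $p$ times the sum in Lemma~\ref{sum:lemma}.
\end{proof}

\subsection{Stability under the Hecke algebra}

\begin{prop}\label{stable:prop}
Let $E$ be a $\cZ$-module, and let $V$ be an $A[L]$-submodule of $\cM\otimes_{\cZ}E$. Then $\phi_L(V)$ is a $\cZ_L$-submodule of $E_L$.
\end{prop}
\begin{proof}
First let $L=G$. Put $J:=\phi(V)$ and $V':=(\cM\otimes_{\cZ}E)/V$, so that $V'_{U,\psi}=E/J$ by \eqref{coinv:eqn}. Let $y\in J$, and let $v$ be the image of $h\otimes y$ in $V'$. The group $I_1$ acts on $v$ by $\chi$. The image of $\varpi^{-\rho}v$ in $E/J$ is the class of $\phi(\varpi^{-\rho}h)y\in Ay$, which is zero. By Proposition~\ref{mirabolic:prop}(2), $v=0$; that is, $h\otimes y\in V$. Thus $J$ contains $\phi(gh)y$ for every $g\in G$, and Lemma~\ref{values:lemma} gives $e_jy\in J$ for $j\leq n-1$. Finally, $T^{(n)}$ is the action of the central element $\varpi\in G$, so $J$ is stable under $e_n^{\pm1}$.

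For general $L$, fix a factor $G_i$. Applying $\pr_L$, and then $\phi_{G_{i'}}$ for all $i'\neq i$, gives a $G_i$-equivariant map
$$\cM\otimes_{\cZ}E\to\cM_{G_i}\otimes_{\cZ_{G_i}}E_L.$$
By \eqref{levi:eqn}, its composite with $\phi_{G_i}$ is $\phi_L$. The first case, applied to the group $G_i$, the module $E_L$, and the image of $V$, shows that $\phi_L(V)$ is stable under $\cZ_{G_i}$. These rings generate $\cZ_L$.
\end{proof}

\section{Symmetrization and the asymptotics of Whittaker functions}\label{symm:section}

Let $D_L:=\prod(1-X_b/X_a)$, the product being over the pairs $a<b$ that lie in a common block. For $\eta\in\cZ_T$ define
$$\tau_L(\eta):=\sum_{w\in W_L}w(\eta/D_L),\qquad \tau:=\tau_G.$$
The computation takes place after inverting the non-zero-divisors $X_a-X_b$. We have $\tau(\eta)=\sum_w\sgn(w)w(X^\rho\eta)/\prod_{a<b}(X_a-X_b)$, and likewise on each block. So $\tau_L$ is a $\cZ_L$-linear projection of $\cZ_T$ onto $\cZ_L$, and $\tau_L(X^\mu)=S^L_\mu$ for $L$-dominant $\mu$. Since $D_L/D_G$ is $W_L$-invariant, $\tau(\eta)=\sum_{w\in S_n/W_L}w\big(\tau_L(\eta)D_L/D_G\big)$ depends only on $\tau_L(\eta)$. Hence
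\begin{equation}\label{transitive:eqn}
\tau\circ\tau_L=\tau.
\end{equation}
We also write $\tau$ for the map $\tau\otimes\mathrm{id}:E_L\to E$.

These are Demazure's operators \cite{demazure}. The following duality is well known, and the kernel $\Omega$ in its proof is taken from Schubert calculus (cf.\ \cite{ls}).

\begin{lemma}\label{dual:lemma}
There are finitely many elements $\alpha_i,\beta_i\in\cZ_L$ such that, for every $\cZ$-module $E$ and every $y\in E_L$,
$$y=\sum_i\beta_i\otimes\tau(\alpha_iy).$$
\end{lemma}
\begin{proof}
Expand $\Omega(X,Y):=\prod_{a<b}(1-Y_b/X_a)$ as $\sum_i\alpha_i'(X)\beta_i'(Y)$. The product $\Omega(wX,X)=\prod_{a<b}(1-X_b/X_{w(a)})$ vanishes unless $w(a)\leq a$ for all $a$, that is, unless $w=1$. For $w=1$ it equals $D_G$. So for $\eta\in\cZ_T$,
$$\sum_i\beta_i'\,\tau(\alpha_i'\eta)=\sum_{w\in S_n}w(\eta/D_G)\,\Omega(wX,X)=\eta.$$
Put $\alpha_i:=\tau_L(\alpha_i')$ and $\beta_i:=\tau_L(\beta_i')$. If $\eta\in\cZ_L$, then $\tau(\alpha'_i\eta)=\tau(\alpha_i\eta)$ by \eqref{transitive:eqn}, and applying $\tau_L$ to the displayed identity gives $\eta=\sum_i\beta_i\tau(\alpha_i\eta)$. Now tensor with $E$.
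\end{proof}

Fix $\nu\in\ZZ^n$ that is constant on each block and strictly decreasing from one block to the next. Then $X^\nu$ is a unit of $\cZ_L$. The next lemma is an explicit case of the relation between Jacquet modules and the asymptotics of Whittaker functions (cf.\ \cite{cs}).

\begin{lemma}\label{limit:lemma}
Let $v\in\cM\otimes_{\cZ}E$. For all sufficiently large integers $m$,
$$\phi(\varpi^{m\nu}v)=q^{-m\langle\rho,\nu\rangle}\,\tau\big(X^{m\nu}\phi_L(v)\big).$$
\end{lemma}
\begin{proof}
By linearity we may take $E=\cZ$ and $v=[u\varpi^\mu]$. For large $m$ we have $\psi(\varpi^{m\nu}u\varpi^{-m\nu})=\psi_L(u)$, and $\mu+m\nu$ is dominant if and only if $\mu$ is $L$-dominant. If $\mu$ is not $L$-dominant, both sides vanish. If it is, then by Lemma~\ref{shintani:lemma} the assertion is that $S_{\mu+m\nu}=\tau(X^{m\nu}S^L_\mu)$. This is \eqref{transitive:eqn} applied to $X^{\mu+m\nu}$.
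\end{proof}

\begin{rem}
Lemma~\ref{limit:lemma} takes the place of \cite[Proposition 6.5]{moss}. In the arXiv version, which is the one we have consulted, that proposition identifies a $\cZ$-valued function on $L$ with a unit multiple of the $\cZ_L$-valued spherical Whittaker function. This cannot hold as stated: for $n=2$ and $L=T$, it would require a unit $c$ with $c$ and $cX_1$ both symmetric. The comparison passes instead through $\tau$, which is not injective when $L\neq G$. This is the reason Proposition~\ref{stable:prop} is needed.
\end{rem}

\section{The main theorem}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
Let $V$ be the kernel of $\Lambda_E$. It is a subrepresentation on which $\phi$ vanishes. Fix a standard Levi subgroup $L$, and put $J:=\phi_L(V)\subset E_L$. By Lemma~\ref{limit:lemma}, each $y\in J$ satisfies $\tau(X^{m\nu}y)=0$ for all large $m$.

Let $y\in J$. By Proposition~\ref{stable:prop}, the finitely many elements $\alpha_iy$ also lie in $J$. So for large $m$, Lemma~\ref{dual:lemma} gives
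$$X^{m\nu}y=\sum_i\beta_i\otimes\tau(X^{m\nu}\alpha_iy)=0.$$
As $X^\nu$ is a unit, $y=0$. By \eqref{coinv:eqn}, we have shown that $V_{U,\psi_L}=0$ for every $L$. Proposition~\ref{mirabolic:prop}(1) now gives $V=0$.
\end{proof}

Theorem~\ref{moss:thm} is the case $A=W(k)$, $E=R$.

\begin{thebibliography}{99}

\bibitem{bo} J. Bella\"iche and A. Otwinowska, \emph{Platitude du module universel pour $GL_3$ en caract\'eristique non banale}, Bull. Soc. Math. France \textbf{131} (2003), 507--525.

\bibitem{bz} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977), 441--472.

\bibitem{bh} C. J. Bushnell and G. Henniart, \emph{Generalized Whittaker models and the Bernstein center}, Amer. J. Math. \textbf{125} (2003), 513--547.

\bibitem{cs} W. Casselman and J. Shalika, \emph{The unramified principal series of $p$-adic groups II. The Whittaker function}, Compositio Math. \textbf{41} (1980), 207--231.

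\bibitem{cht} L. Clozel, M. Harris, and R. Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{108} (2008), 1--181.

\bibitem{dat} J.-F. Dat, \emph{Finitude pour les repr\'esentations lisses de groupes $p$-adiques}, J. Inst. Math. Jussieu \textbf{8} (2009), 261--333.

\bibitem{demazure} M. Demazure, \emph{D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees}, Ann. Sci. \'Ecole Norm. Sup. \textbf{7} (1974), 53--88.

\bibitem{helm_center} D. Helm, \emph{The Bernstein center of the category of smooth $W(k)[GL_n(F)]$-modules}, Forum Math. Sigma \textbf{4} (2016), e11.

\bibitem{ls} A. Lascoux and M.-P. Sch\"utzenberger, \emph{Structure de Hopf de l'anneau de cohomologie et de l'anneau de Grothendieck d'une vari\'et\'e de drapeaux}, C. R. Acad. Sci. Paris S\'er. I \textbf{295} (1982), 629--633.

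\bibitem{lazarus} X. Lazarus, \emph{Module universel en caract\'eristique $l>0$ associ\'e \`a un caract\`ere de l'alg\`ebre de Hecke de $GL(n)$ sur un corps $p$-adique, avec $l\neq p$}, J. Algebra \textbf{213} (1999), 662--686.

\bibitem{mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{moss} G. Moss, \emph{The universal unramified module for $GL(n)$ and the Ihara conjecture}, Algebra Number Theory \textbf{15} (2021), 1181--1212. Numbering follows arXiv:1909.02709.

\bibitem{ps} V. Pa\v{s}k\={u}nas and S. Stevens, \emph{On the realization of maximal simple types and epsilon factors of pairs}, Amer. J. Math. \textbf{130} (2008), 1211--1261.

\bibitem{serre} J.-P. Serre, \emph{Two letters on quaternions and modular forms (mod $p$)}, Israel J. Math. \textbf{95} (1996), 281--299.

\bibitem{shintani} T. Shintani, \emph{On an explicit formula for class-1 ``Whittaker functions'' on $GL_n$ over $P$-adic fields}, Proc. Japan Acad. \textbf{52} (1976), 180--182.

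\bibitem{zel} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. \textbf{13} (1980), 165--210.

\bibitem{zelingher} E. Zelingher, \emph{On values of the Bessel function for generic representations of finite general linear groups}, arXiv:2211.03678.

\end{thebibliography}

\end{document}
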